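\documentclass[12pt]{article}
\usepackage[letterpaper,margin=1in]{geometry}
\usepackage{amsmath,amsthm,amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rmk}[thm]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\calM}{\mathcal{M}}
\newcommand{\calN}{\mathcal{N}}
\newcommand{\ind}{\mathbf{1}}

\title{A Short Proof of Existence and Uniqueness for\\ Reflected Brownian Motion with Drift in a Wedge}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We consider obliquely reflected Brownian motion with constant drift in a planar wedge. Lakner, Liu and Reed extended the driftless theorem of Varadhan and Williams by showing that the submartingale problem with drift is well posed when $\alpha<2$, and that its solution solves an extended Skorokhod problem driven by a Brownian motion. We give a short proof of their theorem. It rests on one explicit map of the wedge into itself whose oblique derivatives vanish on the boundary. Rescalings of this map turn the submartingale problem into a martingale problem and give a pathwise formula for the pushing process.
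\end{abstract}

\section{Introduction}

This paper concerns reflected Brownian motion (RBM) with drift $\mu\in\R^2$ in the wedge $S$ whose points have polar coordinates $r\ge0$ and $0\le\theta\le\xi$, where $0<\xi<2\pi$. Informally, this is a process $Z$ which moves as a Brownian motion with drift $\mu$ until it meets one of the two sides of $S$, where it is pushed back in a fixed direction. On the $i$-th side that direction makes an angle $\theta_i\in(-\pi/2,\pi/2)$ with the inward normal, and the angle is counted as positive when the push is tilted toward the vertex. Much of the interest in such processes comes from heavy-traffic limits of queues \cite{RR03,Reiman84}, in which a drift is usually present.

There are two standard ways to make this description precise. The first writes $Z$ as a Brownian motion plus a pushing process \cite{HR81,TW93}. The pushing process may have infinite variation \cite{W85b}, and the extended Skorokhod problem of Ramanan \cite{Ram06} was designed to allow for this. The second characterizes the law of $Z$ by a submartingale problem, in the manner of Stroock and Varadhan \cite{SV71}. For $\mu=0$, Varadhan and Williams \cite{VW85} showed that this problem is well posed exactly when $\alpha=(\theta_1+\theta_2)/\xi$ is less than $2$. Kang and Ramanan \cite{KR17} proved that the two formulations are equivalent for a large class of semimartingale reflected diffusions.

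Lakner, Liu and Reed \cite{LLR} extended the result of \cite{VW85} to arbitrary $\mu$. Their plan, which we keep, is to add and remove the drift by Girsanov's theorem. The difficulty is that a submartingale problem comes with no Brownian motion, and that one has to show that the submartingale inequalities survive the change of measure. For existence, \cite{LLR} takes the driving Brownian motion and the Skorokhod property from Lakner, Reed and Zwart \cite{LRZ19}, and returns to the submartingale problem through a theorem of \cite{KR17}. For uniqueness, it shows by nested stopping times and Doob--Meyer decompositions that $Z$ spends no time on the boundary, assembles a Brownian motion from interior pieces of the path, projects each Doob--Meyer martingale onto that Brownian motion, and compares two mixtures of solutions.

We replace these steps by calculus with a single family of maps $g_m:S\to S$. Each $g_m$ differs from the identity only within distance $O(1/m)$ of the boundary, and its derivative in the direction of reflection vanishes on each side. Composing a test function with $g_m$ therefore turns the boundary inequality into an equality, so that only martingales need to be considered, and for these the change of measure is routine. Moreover, the martingale part of $g_m(Z)$ converges to the driving Brownian motion, while $\frac12\int_0^t\Delta g_m(Z(s))\,ds$ converges to the pushing process. Near each side $\Delta g_m$ is a nonnegative multiple of the direction of reflection, which gives the Skorokhod property. As in \cite{LLR}, we take the driftless theorem of \cite{VW85} as known. Everything else is proved here from textbook stochastic calculus, with no use of the results of \cite{KR17,LLR,LRZ19} or of the Doob--Meyer decomposition of the submartingales.

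Several ingredients have precedents. The driving Brownian motion is obtained as an $L^2$ limit, with error controlled by the time spent near the boundary, in \cite{LRZ19}, which builds on \cite{KR17}. The fact that no time is spent on the boundary appears in \cite{KR14,LLR,W85a}, and our proof of it uses the familiar device of test functions concentrated near the boundary. The computation of covariations is the usual one for martingale problems \cite{SV79}. Along a single side, our formula for the pushing process is a smoothed form of L\'evy's approximation of local time by occupation times. Our contribution is the use of the maps $g_m$.

Section \ref{sec:main} contains the definitions, the theorem and the result that we quote from \cite{VW85}. The proof occupies Section \ref{sec:proof}. In the Appendix we construct the basic map and record our conventions on filtrations.

\section{Main Results}\label{sec:main}

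We use the notation of \cite{LLR}. The coordinate process on $C_S=C(\R_+,S)$ is denoted by $Z$, its natural filtration by $(\calM_t)$, and the $\sigma$-algebra that it generates by $\calM$. The sides of the wedge, with the vertex removed, are $\partial S_1=\{\theta=0,\ r>0\}$ and $\partial S_2=\{\theta=\xi,\ r>0\}$. On $\partial S_i$ the inward unit normal is $n_i$ and the direction of reflection is $v_i$, scaled so that $v_i\cdot n_i=1$. We put $D_i=v_i\cdot\nabla$. A function is $C^2$ on $S$ if it is $C^2$ on an open set containing $S$. It belongs to $C_b^2(S)$ if, in addition, it and its first and second derivatives are bounded on $S$. For $f$ of class $C^2$ on $S$, let
\[
L_\mu f=\tfrac12\Delta f+\mu\cdot\nabla f,\qquad
M^f_\mu(t)=f(Z(t))-f(Z(0))-\int_0^tL_\mu f(Z(s))\,ds .
\]

\begin{defn}[Submartingale Problem with Drift]\label{def:sub}
A probability measure $\PP$ on $(C_S,\calM)$ is a \emph{solution with drift $\mu$ from $z\in S$} if
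\begin{itemize}
\item[1.] $Z(0)=z$, $\PP$-a.s.;
\item[2.] $M_\mu^f$ is an $(\calM_t)$-submartingale under $\PP$ for every $f\in C_b^2(S)$ that is constant near the vertex and has $D_if\ge0$ on $\partial S_i$, $i=1,2$;
\item[3.] $\E\int_0^\infty\ind_{\{Z(t)=0\}}\,dt=0$.
\end{itemize}
A family $\{\PP_\mu^z,\ z\in S\}$ solves the submartingale problem with drift $\mu$ if each $\PP^z_\mu$ is a solution with drift $\mu$ from $z$.
\end{defn}

As in \cite[Section 3]{LLR}, let $d(x)=\{\lambda v_i:\lambda\ge0\}$ for $x\in\partial S_i$, let $d(0)=\R^2$, and let $d(x)=\{0\}$ in the interior of $S$. We write $\mathrm{co}[A]$ for the smallest closed convex cone containing $A$.

\begin{defn}[Extended Skorokhod Problem (ESP)]\label{def:esp}
Let $\psi\in C(\R_+,\R^2)$. A pair $(\phi,\eta)\in C_S\times C(\R_+,\R^2)$ solves the ESP $(S,d(\cdot))$ for $\psi$ if $\phi=\psi+\eta$, $\eta(0)=0$, and
\[
\eta(t)-\eta(s)\in\mathrm{co}\Big[\bigcup_{u\in(s,t]}d(\phi(u))\Big],\qquad 0\le s<t .
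\]
\end{defn}

The theorem that we prove is Theorem 2.3 of \cite{LLR}.

\begin{thm}\label{thm:main}
Let $\alpha<2$ and $\mu\in\R^2$. The submartingale problem with drift $\mu$ has exactly one solution $\{\PP_\mu^z,\ z\in S\}$. Furthermore, there is a single $(\calM_t)$-adapted process $X$ on $(C_S,\calM)$ such that, for every $z\in S$,
\begin{itemize}
\item[1.] under $\PP_\mu^z$, $X$ is a $2$-dimensional $(\calM_t)$-Brownian motion with drift $\mu$ started at $z$;
\item[2.] with $Y=Z-X$, the pair $(Z,Y)$ solves the ESP $(S,d(\cdot))$ for $X$, $\PP_\mu^z$-a.s.
\end{itemize}
\end{thm}

The process $X$ that we construct is also the same for all $\mu$. The only result on RBM that we quote is the following; see \cite[Section 3]{VW85}, where the continuity statement is Theorem 3.13.

\begin{thm}[Varadhan and Williams]\label{thm:VW}
Let $\alpha<2$. For each $z\in S$ there is exactly one solution $\PP_0^z$ with drift $0$ from $z$, and the map $z\mapsto\PP_0^z$ is weakly continuous.
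\end{thm}

\section{Proof of Theorem \ref{thm:main}}\label{sec:proof}

The value of $\alpha$ plays no part until Theorem \ref{thm:VW} is applied at the end of this section. The letter $C$ denotes constants which may depend on $\xi,v_1,v_2,\mu$ and the test function at hand, but not on the index $m$ or the starting point $z$. For our conventions on filtrations, see Remark \ref{rmk:filtration}.

Let $\rho_i(x)$ be the distance from $x$ to $\partial S_i$, and let $h(r)=\frac13(1-r)_+^3$. Thus $h$ is $C^2$, $h'(0)=-1$ and $h''(r)=2(1-r)_+$. Denote by $\calN$ the vector space of $C^2$ functions $f$ on $S$ which have bounded first and second derivatives, are constant near the vertex, and satisfy $D_if=0$ on $\partial S_i$ for $i=1,2$. The following elementary lemma is proved in the Appendix.

\begin{lem}\label{lem:g}
There exist $R\ge1$ and a map $g:S\to S$ with components in $\calN$ such that, for $|x|\ge R$,
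\[
g(x)=x+\sum_{i=1}^2h(\rho_i(x))\,v_i,\qquad \Delta g(x)=\sum_{i=1}^2h''(\rho_i(x))\,v_i .
\]
\end{lem}

For $m\ge1$ let $g_m(x)=g(mx)/m$, let $J_m$ be the Jacobian matrix of $g_m$, and let $B_m$ be the closed set of points of $S$ within distance $R/m$ of $\partial S$. Then $g_m$ maps $S$ into $S$, its components are in $\calN$, and
\begin{gather}
|g_m(x)-x|\le C/m\ \text{ and }\ |J_m(x)|\le C\ \text{ on }S,\qquad g_m(x)=x\ \text{ on }S\setminus B_m,\label{eq:g1}\\
\tfrac12\Delta g_m(x)=\sum_{i=1}^2m\,(1-m\rho_i(x))_+\,v_i\qquad\text{for }|x|\ge R/m.\label{eq:g2}
\end{gather}

We call $\PP$ a \emph{Neumann solution} with drift $\mu$ from $z$ if it satisfies conditions 1 and 3 of Definition \ref{def:sub} and $M_\mu^f$ is a martingale for every bounded $f\in\calN$. Applying condition 2 to $\pm f$ shows that every solution is a Neumann solution. The next two lemmas give the converse.

\begin{lem}\label{lem:occ}
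If $\PP$ is a Neumann solution, then for each $T>0$,
\[
e_m(\PP,T):=\E\int_0^T\ind_{B_m}(Z(s))\,ds\ \downarrow\ 0\qquad\text{as }m\to\infty .
\]
\end{lem}

\begin{proof}
The sets $B_m$ decrease to $\partial S$, so by condition 3 it is enough to show that $Z$ spends no time on $\partial S_i$. Let $\varphi\ge0$ be smooth and supported in a closed disc which is centered on $\partial S_i$ and misses the vertex and the other side. Let $\beta\in C_c^\infty(\R)$ satisfy $\beta(r)=r^2$ near $0$, and put
\[
u_m(x)=m^{-2}\varphi(x)\,\beta(m\,n_i\cdot x).
\]
Since $\nabla u_m=0$ on $\partial S$, the function $u_m$ is a bounded member of $\calN$, and so $\E M_\mu^{u_m}(T)=0$. As $m\to\infty$, $u_m\to0$ uniformly, while
\[
L_\mu u_m(x)=\tfrac12\varphi(x)\beta''(m\,n_i\cdot x)+O(1/m)\ \longrightarrow\ \varphi(x)\ind_{\partial S_i}(x)
\]
boundedly. Hence $\E\int_0^T(\varphi\ind_{\partial S_i})(Z(s))\,ds=0$. Countably many of the sets $\{\varphi>0\}$ cover $\partial S_i$.
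\end{proof}

\begin{lem}\label{lem:neumann}
Every Neumann solution is a solution.
\end{lem}

\begin{proof}
Let $f$ be as in condition 2 and put $f_m=f\circ g_m$. Since $D_if_m=\nabla f(g_m)\cdot D_ig_m=0$ on $\partial S_i$, the function $f_m$ is a bounded member of $\calN$. We claim that for all large $m$,
\begin{equation}\label{eq:key}
L_\mu f_m\ge L_\mu f-C\ind_{B_m}\quad\text{on }S.
\end{equation}
Off $B_m$ the two sides are equal. On $B_m$, the chain rule and \eqref{eq:g1} give
\[
L_\mu f_m-L_\mu f\ge\tfrac12\nabla f(g_m)\cdot\Delta g_m-C .
\]
If $|x|<R/m$ and $m$ is large, then $\nabla f(g_m(x))=0$, because $f$ is constant near the vertex. If $|x|\ge R/m$, then by \eqref{eq:g2},
\[
\tfrac12\nabla f(g_m(x))\cdot\Delta g_m(x)=\sum_{i=1}^2m\,(1-m\rho_i(x))_+\,(D_if)(g_m(x)).
\]
The $i$-th term vanishes unless $\rho_i(x)<1/m$, in which case $g_m(x)$ is within $C/m$ of $\partial S_i$. Now $D_if$ is nonnegative on $\partial S_i$. It is also Lipschitz on $S$: its gradient is bounded and, as $\xi<2\pi$, any $x,y\in S$ are joined in $S$ by a path of length at most $C|x-y|$, namely a segment or two segments meeting at the vertex. Therefore $(D_if)(g_m(x))\ge-C/m$, and \eqref{eq:key} follows.

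Let $s<t$ and $A\in\calM_s$. Since $M_\mu^{f_m}$ is a martingale, \eqref{eq:key} yields
\[
\E\Big[\ind_A\Big(f_m(Z(t))-f_m(Z(s))-\int_s^tL_\mu f(Z(u))\,du\Big)\Big]\ge-C\,e_m(\PP,t).
\]
Let $m\to\infty$. Since $f_m\to f$ boundedly, Lemma \ref{lem:occ} gives $\E[\ind_A(M_\mu^f(t)-M_\mu^f(s))]\ge0$.
\end{proof}

We next identify the driving Brownian motion. The processes
\[
Y_m(t)=\frac12\int_0^t\Delta g_m(Z(s))\,ds,\qquad X_m(t)=Z(t)-Y_m(t)
\]
are continuous and $(\calM_t)$-adapted, and their definition involves no probability measure.

\begin{prop}\label{prop:BM}
Let $\PP$ be a solution with drift $\mu$ from $z$. Under $\PP$ there is a standard $(\calM_t)$-Brownian motion $W=(W^1,W^2)$, started at $0$, such that
\begin{equation}\label{eq:bracket}
\langle M_\mu^f,W^j\rangle_t=\int_0^t\partial_jf(Z(s))\,ds,\qquad f\in\calN,\ j=1,2,
\end{equation}
and, with $C_T$ independent of $m$ and $z$,
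\begin{equation}\label{eq:approx}
\E\sup_{t\le T}|X_m(t)-z-W(t)-\mu t|^2\le C_T\big(m^{-2}+e_m(\PP,T)\big).
\end{equation}
\end{prop}

\begin{proof}
We drop the subscript $\mu$. If $f\in\calN$ and $F\in C_b^2(\R)$, then $F\circ f$ is a bounded member of $\calN$. Taking $F(y)$ equal to $y$, and then to $y^2$, on large intervals, we see that $M^f$ and $M^{f^2}$ are continuous local martingales. By It\^o's formula and the identity $L(f^2)=2fLf+|\nabla f|^2$,
\[
M^{f^2}(t)-2\int_0^tf(Z(s))\,dM^f(s)=\langle M^f\rangle_t-\int_0^t|\nabla f(Z(s))|^2\,ds .
\]
This continuous local martingale has finite variation, so it vanishes. Thus $M^f$ is a square-integrable martingale and, by polarization,
\begin{equation}\label{eq:cov}
\langle M^f,M^{\tilde f}\rangle_t=\int_0^t(\nabla f\cdot\nabla\tilde f)(Z(s))\,ds,\qquad f,\tilde f\in\calN.
\end{equation}

Apply this to the components of $g_m$, that is, to the vector martingale
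\[
W_m(t)=g_m(Z(t))-g_m(z)-\int_0^tJ_m(Z(s))\mu\,ds-Y_m(t).
\]
For $l\ge m$ the matrix $J_m-J_l$ is bounded by $C$ and vanishes off $B_m$, so Doob's inequality gives
\begin{equation}\label{eq:cauchy}
\E\sup_{t\le T}|W_m(t)-W_l(t)|^2\le C\,e_m(\PP,T).
\end{equation}
By Lemma \ref{lem:occ}, $W_m$ converges in $L^2$, uniformly on bounded intervals, to a continuous martingale $W$, and \eqref{eq:cauchy} holds with $W$ in place of $W_l$. Covariations pass to the limit under this convergence, and $J_m(Z(s))\to I$ boundedly for $ds\times\PP$-almost every $(s,\omega)$. Hence \eqref{eq:cov} gives both \eqref{eq:bracket} and $\langle W^j,W^k\rangle_t=\delta_{jk}t$. By L\'evy's characterization, $W$ is a Brownian motion. Finally,
\begin{align*}
X_m(t)-z-W(t)-\mu t={}&[Z(t)-g_m(Z(t))]+[g_m(z)-z]\\
&+[W_m(t)-W(t)]+\int_0^t(J_m(Z(s))-I)\mu\,ds,
\end{align*}
so \eqref{eq:approx} follows from \eqref{eq:g1} and \eqref{eq:cauchy}.
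\end{proof}

The following proposition will be used to add the drift as well as to remove it.

\begin{prop}\label{prop:change}
Let $\PP$ and $W$ be as in Proposition \ref{prop:BM}, let $b\in\R^2$, and let $\Q$ be the probability measure on $\calM$ determined by
\[
\frac{d\Q}{d\PP}\Big|_{\calM_T}=\exp\big\{b\cdot W(T)-\tfrac12|b|^2T\big\},\qquad T\ge0.
\]
Then $\Q$ is a solution with drift $\mu+b$ from $z$.
\end{prop}

\begin{proof}
Conditions 1 and 3 hold because $\Q$ and $\PP$ are equivalent on each $\calM_T$. If $f\in\calN$ is bounded, then by \eqref{eq:bracket} and Girsanov's theorem,
\[
M^f_{\mu+b}=M_\mu^f-\langle M_\mu^f,\,b\cdot W\rangle
\]
is a local martingale under $\Q$. It is bounded on bounded intervals, so it is a martingale. Thus $\Q$ is a Neumann solution with drift $\mu+b$, and Lemma \ref{lem:neumann} applies.
\end{proof}

Our last lemma is a statement about individual paths.

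\begin{lem}\label{lem:esp}
Fix a path in $C_S$ for which a subsequence of $(Y_m)$ converges locally uniformly to a function $Y$. Then, for this path, $(Z,Y)$ solves the ESP $(S,d(\cdot))$ for $Z-Y$.
\end{lem}

\begin{proof}
Clearly $Y$ is continuous and $Y(0)=0$. Let $s<t$ and $K=\mathrm{co}[\bigcup_{u\in(s,t]}d(Z(u))]$. If $Z$ visits the vertex during $(s,t]$, then $K=\R^2$ and there is nothing to prove. Otherwise, let $s'\in(s,t)$. Since $|Z|$ is bounded away from $0$ on $[s',t]$, \eqref{eq:g2} shows that for large $m$,
\[
Y_m(t)-Y_m(s')=\sum_{i=1}^2v_i\int_{s'}^tm\,(1-m\rho_i(Z(u)))_+\,du .
\]
If $Z$ visits $\partial S_i$ during $[s',t]$, then $v_i\in K$. If it does not, then $\rho_i(Z)$ is bounded away from $0$ on $[s',t]$, and the $i$-th integral vanishes for large $m$. So $Y_m(t)-Y_m(s')\in K$ for large $m$. As $K$ is closed, we may let $m\to\infty$ along the subsequence and then let $s'\downarrow s$.
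\end{proof}

\begin{proof}[Proof of the existence part of Theorem \ref{thm:main}, and of statements 1 and 2]
Let $\{\PP_0^z\}$ be as in Theorem \ref{thm:VW}. Since $B_m$ is closed, $\int_0^T\ind_{B_m}(Z(s))\,ds$ is a bounded upper semicontinuous function on $C_S$, and hence $z\mapsto e_m(\PP_0^z,T)$ is upper semicontinuous. These functions decrease to $0$ by Lemma \ref{lem:occ}, so by Dini's theorem they do so uniformly on compact sets. Choose $m_1<m_2<\cdots$ such that $e_{m_k}(\PP_0^z,k)\le2^{-k}$ whenever $|z|\le k$, and define
\[
X(t)=\lim_{k\to\infty}X_{m_k}(t),
\]
with $X(t)=0$ where the limit does not exist. This process is $(\calM_t)$-adapted and depends on neither $z$ nor $\mu$.

Fix $z$ and apply Proposition \ref{prop:BM} to $\PP_0^z$. For each $T$, the right-hand side of \eqref{eq:approx} is summable along $(m_k)$. Therefore, $\PP_0^z$-a.s., $X_{m_k}\to X$ locally uniformly and $X=z+W$. By Proposition \ref{prop:change}, the measure $\PP_\mu^z$ defined by
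\begin{equation}\label{eq:density}
\frac{d\PP_\mu^z}{d\PP_0^z}\Big|_{\calM_T}=\exp\big\{\mu\cdot(X(T)-z)-\tfrac12|\mu|^2T\big\},\qquad T\ge0,
\end{equation}
is a solution with drift $\mu$ from $z$. Statement 1 is Girsanov's theorem. Uniform convergence of $X_{m_k}$ on $[0,T]$ is an event in $\calM_T$, so it also has probability one under $\PP_\mu^z$. Thus $Y_{m_k}\to Y=Z-X$ locally uniformly, $\PP_\mu^z$-a.s., and Lemma \ref{lem:esp} gives statement 2.
\end{proof}

\begin{proof}[Proof of the uniqueness part of Theorem \ref{thm:main}]
Let $\PP$ be any solution with drift $\mu$ from $z$, and let $W$ be its Brownian motion from Proposition \ref{prop:BM}. Proposition \ref{prop:change} with $b=-\mu$ produces a solution with drift $0$ from $z$, which must be $\PP_0^z$ by Theorem \ref{thm:VW}. Hence, for each $T$, the measures $\PP$ and $\PP_0^z$ are equivalent on $\calM_T$, with
\[
\frac{d\PP}{d\PP_0^z}\Big|_{\calM_T}=\exp\big\{\mu\cdot W(T)+\tfrac12|\mu|^2T\big\}.
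\]
By this equivalence, $X_{m_k}(T)\to X(T)$, $\PP$-a.s. By \eqref{eq:approx} and Lemma \ref{lem:occ}, the same sequence converges to $z+W(T)+\mu T$ in $L^2(\PP)$. So $W(T)=X(T)-z-\mu T$ almost surely, and the density above is the one in \eqref{eq:density}. Thus $\PP=\PP_\mu^z$ on every $\calM_T$, and therefore on $\calM$.
\end{proof}

\begin{rmk}
Proposition \ref{prop:change} holds for every $\alpha$. When $\alpha\ge2$ the driftless problem has no solution \cite[Theorem 3.11]{VW85}, so there is no solution with any drift. This recovers the nonexistence theorem of \cite{LLR}.
\end{rmk}

\section{Appendix}

\begin{proof}[Proof of Lemma \ref{lem:g}]
For $x\in S$ let $G(x)=x+\sum_{i=1}^2h(\rho_i(x))v_i$, and let $c=\sup_S|G(x)-x|<\infty$. Far from the vertex the two sides are far apart, and near $\partial S_i$ the wedge coincides with the half-plane $\{n_i\cdot x\ge0\}$, into which $v_i$ points. We may therefore choose $R_0\ge1$ with the following property: if $x\in S$ and $|x|\ge R_0$, then $\rho_i(x)\le2$ for at most one $i$, and for such an $i$ we have $\rho_i(x)=n_i\cdot x$ and $G(x)\in S$.

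On $S\cap\{|x|>R_0\}$ the map $G$ is then given locally either by $x$ or by $x+h(n_i\cdot x)v_i$. On this set it takes values in $S$, it is $C^2$ with bounded first and second derivatives (the same formulas extend it across the sides), and $\Delta G=\sum_ih''(\rho_i)v_i$. On the part of $\partial S_i$ in this set,
\[
D_iG=v_i+h'(0)(v_i\cdot n_i)\,v_i=0 .
\]

It remains to cut off near the vertex. Let $\chi:\R\to[0,1]$ be smooth, equal to $0$ on $(-\infty,R_0+c+1]$ and to $1$ on $[R_0+c+2,\infty)$. The map $\Phi(y)=\chi(|y|)\,y$ is smooth, has bounded first and second derivatives, and sends the cone $S$ into itself. Put $g=\Phi\circ G$. Then $g=0$ for $|x|\le R_0+1$, and $g=G$ for $|x|\ge R_0+2c+2$. By the chain rule $D_ig=0$ on $\partial S_i$. So $g$ has all the required properties, with $R=R_0+2c+3$.
\end{proof}

\begin{rmk}\label{rmk:filtration}
We use stochastic calculus as in \cite{KS91}, in the usual $\PP$-augmentation of $(\calM_t)$. For a continuous $(\calM_t)$-adapted process, the martingale property is the same in the two filtrations. In Proposition \ref{prop:BM} we take $W(t)$ to be the limit of a subsequence of $(W_m(t))$ that converges locally uniformly almost surely, and $0$ where this limit does not exist. Then $W$, like $X$, is progressively measurable for $(\calM_t)$ itself and has almost surely continuous paths. In Proposition \ref{prop:change} the densities form a martingale, so they define consistent probability measures on the $\calM_T$, and these extend uniquely to $\calM$ \cite[Theorem 1.3.5]{SV79}. Girsanov's theorem is applied on each interval $[0,T]$ to the measure $\exp\{b\cdot W(T)-\frac12|b|^2T\}\,d\PP$, which has the same null sets as $\PP$ and agrees with $\Q$ on $\calM_T$.
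\end{rmk}

\begin{thebibliography}{99}

\bibitem{HR81} J.~M. Harrison and M.~I. Reiman. Reflected Brownian motion on an orthant. \emph{Ann. Probab.}, 9:302--308, 1981.

\bibitem{KR14} W. Kang and K. Ramanan. Characterization of stationary distributions of reflected diffusions. \emph{Ann. Appl. Probab.}, 24:1329--1374, 2014.

\bibitem{KR17} W. Kang and K. Ramanan. On the submartingale problem for reflected diffusions in domains with piecewise smooth boundaries. \emph{Ann. Probab.}, 45:404--468, 2017.

\bibitem{KS91} I. Karatzas and S.~E. Shreve. \emph{Brownian Motion and Stochastic Calculus}. Springer, second edition, 1991.

\bibitem{LLR} P. Lakner, Z. Liu and J. Reed. Reflected Brownian motion with drift in a wedge. arXiv:2204.10941, 2022.

\bibitem{LRZ19} P. Lakner, J. Reed and B. Zwart. On the roughness of the paths of RBM in a wedge. \emph{Ann. Inst. Henri Poincar\'e Probab. Stat.}, 55:1566--1598, 2019.

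\bibitem{Ram06} K. Ramanan. Reflected diffusions defined via the extended Skorokhod map. \emph{Electron. J. Probab.}, 11:934--992, 2006.

\bibitem{RR03} K. Ramanan and M.~I. Reiman. Fluid and heavy traffic diffusion limits for a generalized processor sharing model. \emph{Ann. Appl. Probab.}, 13:100--139, 2003.

\bibitem{Reiman84} M.~I. Reiman. Open queueing networks in heavy traffic. \emph{Math. Oper. Res.}, 9:441--458, 1984.

\bibitem{SV71} D.~W. Stroock and S.~R.~S. Varadhan. Diffusion processes with boundary conditions. \emph{Comm. Pure Appl. Math.}, 24:147--225, 1971.

\bibitem{SV79} D.~W. Stroock and S.~R.~S. Varadhan. \emph{Multidimensional Diffusion Processes}. Springer, 1979.

\bibitem{TW93} L.~M. Taylor and R.~J. Williams. Existence and uniqueness of semimartingale reflecting Brownian motions in an orthant. \emph{Probab. Theory Related Fields}, 96:283--317, 1993.

\bibitem{VW85} S.~R.~S. Varadhan and R.~J. Williams. Brownian motion in a wedge with oblique reflection. \emph{Comm. Pure Appl. Math.}, 38:405--443, 1985.

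\bibitem{W85a} R.~J. Williams. Recurrence classification and invariant measure for reflected Brownian motion in a wedge. \emph{Ann. Probab.}, 13:758--778, 1985.

\bibitem{W85b} R.~J. Williams. Reflected Brownian motion in a wedge: semimartingale property. \emph{Z. Wahrsch. Verw. Gebiete}, 69:161--176, 1985.

\end{thebibliography}
\end{document}
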